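\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb,mathtools}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{pgraph}[theorem]{{\!\!}}
\numberwithin{equation}{section}
\numberwithin{theorem}{subsection}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Rel}{\mathcal R}
\newcommand{\sm}{\setminus}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\enum}{\begin{enumerate}[{\rm (1)},leftmargin=*,itemsep=.5ex]}
\newcommand{\eenum}{\end{enumerate}}
\DeclareMathOperator{\I}{Id}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\CT}{CT}

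\begin{document}

\title{Graded identities of simple Lie algebras with the Cartan grading}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the graded identities of a split simple Lie algebra $\g$ over a field of characteristic zero, graded by its root lattice. We give a basis of these identities for every $\g$; such a basis was previously known in type $A$. Moreover, we find the least degree in which the identities are generated. It never exceeds $10$: it is $2$ for $A_1$; $4$ for $A_r$ and $C_r$ with $r\geq2$, $B_3$ and $G_2$; $6$ for $B_r$ and $D_r$ with $r\geq4$ and $F_4$; and $8$, $9$, $10$ for $E_6$, $E_7$, $E_8$. Finally, we obtain an exact formula for the graded codimensions.
\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a finite-dimensional split simple Lie algebra over a field $F$ of characteristic zero. By a theorem of Iltyakov (\cite{Iltyakov}) the polynomial identities of $\g$ have a finite basis, but an explicit one is available only for $\mathfrak{sl}_2$ (\cite{Razmyslov}). For associative matrix algebras, where the situation is similar, much more can be said once a grading is taken into account. Vasilovsky proved that the identities of $M_n(F)$ with its natural $\Z$- and $\Z_n$-gradings are generated in degree at most $3$, whatever the value of $n$ (\cite{Vasilovsky98,Vasilovsky99}; see \cite{BahturinDrensky} for other groups). It is natural to ask for the counterpart of this theorem for $\g$ and its \emph{Cartan grading}, that is, the root space decomposition regarded as a grading by the root lattice.

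Bases of graded identities are known for few simple Lie algebras. Koshlukov found them for the nontrivial gradings of $\mathfrak{sl}_2$ (\cite{Koshlukov}), whose graded cocharacters had been computed by Repin (\cite{Repin}). Among infinite-dimensional algebras, the natural $\Z$-gradings of the Witt algebras were treated in \cite{FKK,FK}, and that of the Virasoro algebra in \cite{FDK,Ruffino}. The work closest to ours is that of Fidelis, Diniz and de Souza (\cite{FDS}). They determined bases of graded identities for $\mathfrak{sl}_p$ with the Pauli grading, $p$ prime, and for $\mathfrak{sl}_n$ with the Cartan grading, and in the latter case they also described the multilinear part of the relatively free algebra. As far as we know, the problem for the Cartan grading has remained open in all types other than $A$.

The purpose of this paper is to solve it in all types. We give a basis of the graded identities of $\g$ (Theorem \ref{basisTHEOREM}), and we compute the least number $d(\Phi)$ such that they follow from those of degree at most $d(\Phi)$, where $\Phi$ is the root system of $\g$ (Theorem \ref{degreeTHEOREM}):
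\begin{equation}\label{table}
\begin{array}{c|c|c|c|c|c|c}
\Phi & A_1 & A_r,\,C_r\ (r\geq2),\ B_3,\ G_2 & B_r,\,D_r\ (r\geq4),\ F_4 & E_6 & E_7 & E_8\\ \hline
d(\Phi) & 2 & 4 & 6 & 8 & 9 & 10
\end{array}
\end{equation}
Thus, as in Vasilovsky's theorem, the degree is bounded independently of the rank. The values larger than $4$ are due to certain configurations of roots, which we call \emph{critical}, and which do not occur in type $A$. In types $D_4$, $E_6$, $E_7$ and $E_8$ one of them consists of the nodes of the extended Dynkin diagram together with the opposite of their sum.

In Section \ref{Section:General} we pair each multilinear polynomial with one more variable through the Killing form, so that its value is on the same footing as its arguments. This is the well-known cyclic structure of the Lie operad (\cite{GetzlerKapranov}). Multilinear components are then indexed by families of weights with sum zero. In Section \ref{Section:Roots} we decide which families of roots support a nonzero bracket (Proposition \ref{nonvanishingPROPOSITION}) and bound the size of the critical ones (Proposition \ref{criticalPROPOSITION}). This bound is the only step of the general proof that goes through the classification of root systems.

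Section \ref{Section:Identities} contains the proof of the basis theorem. As in \cite{FKK,FK}, we argue by induction, replacing a commutator with a new variable. The main task is to show that all the ways of doing so lead to the same result. For variables evaluated in root spaces we prove that this is always so from degree $5$ on. For a variable evaluated in the Cartan subalgebra, each replacement accounts for a subspace of codimension at most one in the space of linear relations among the roots involved, and a new identity can appear only when all these subspaces coincide. This is what singles out the critical families. When $\Phi$ is simply laced we write the identities of low degree in closed form (Theorem \ref{simplylacedTHEOREM}); this gives a new proof of the existence of a finite basis for $\mathfrak{sl}_n$, and a basis of eight kinds of identities for $\mathfrak{so}_{2r}$ (Corollary \ref{orthogonalCOROLLARY}).

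Lastly, in Section \ref{Section:Degree} we prove that the bounds are attained, and in Section \ref{Section:Codimensions} we compute the graded codimensions.

\section{General setting}\label{Section:General}

\subsection{Preliminaries}
\mbox{}

\begin{pgraph}\textbf{Simple Lie algebras.}
We fix a splitting Cartan subalgebra $\h$ of $\g$, with root system $\Phi$ and root lattice $Q$, and we put $\Phi_0:=\Phi\cup\{0\}$. The Cartan grading is $\g=\bigoplus_{\gamma\in Q}\g_\gamma$, where $\g_0=\h$, $\g_\alpha=Fe_\alpha$ for $\alpha\in\Phi$, and the other components are zero. We denote by $\kappa$ the Killing form and by $(\cdot\,,\cdot)$ an invariant positive definite form on $Q$. The following facts will be used freely (see \cite[Chapter IV]{Jacobson} and \cite[Chapter VI]{Bourbaki}). The form $\kappa$ pairs $\g_\gamma$ and $\g_{-\gamma}$ nondegenerately. For $\alpha,\beta\in\Phi$ we have $[e_\alpha,e_\beta]\neq0$ if and only if $\alpha+\beta\in\Phi_0$. Both $\beta([e_\alpha,e_{-\alpha}])$ and $\kappa([e_\alpha,e_{-\alpha}],[e_\beta,e_{-\beta}])$ are nonzero if and only if $(\alpha,\beta)\neq0$. If $(\alpha,\beta)<0$ then $\alpha+\beta\in\Phi_0$, and if $(\alpha,\beta)=0$ then $\alpha+\beta$ is a root if and only if $\alpha-\beta$ is.
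\end{pgraph}

\begin{pgraph}\textbf{Graded identities.}
We work in the free Lie algebra on a set $X$ containing countably many variables of each \emph{weight} $\gamma\in Q$; the word \emph{degree} keeps its ordinary meaning. Brackets are left normed. Variables with weight in $\Phi$ are \emph{root variables}. Those of weight $0$ are \emph{Cartan variables}, and we write them as $y,y_1,y_2,\ldots$ A polynomial is a (graded) \emph{identity} of $\g$ if it vanishes whenever each variable of weight $\gamma$ is evaluated in $\g_\gamma$. The identities form a $T$-ideal $\I(\g)$, that is, an ideal closed under the substitutions that preserve weights. Since $F$ has characteristic zero, every identity is equivalent to a set of multilinear ones of no larger degree.
\end{pgraph}

\subsection{Cyclic polynomials}
\mbox{}

\begin{pgraph}\textbf{Families.}
A \emph{family} is a finite set $M$ in which each member $i$ has a weight $\alpha_i\in Q$ and a variable $x_i$ of that weight. Different members may have the same weight. For $S\subseteq M$ we put $\alpha_S:=\sum_{i\in S}\alpha_i$, and we denote by $P(S)$ the space of multilinear Lie polynomials in the $x_i$, $i\in S$. For any fixed $k\in S$, the $(|S|-1)!$ left-normed monomials starting with $x_k$ form a basis of $P(S)$. We call $M$ \emph{balanced} if $|M|\geq2$ and $\alpha_M=0$, and a \emph{root family} if all its weights are roots. We omit the braces in expressions such as $S\sm\{i\}$.
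\end{pgraph}

\begin{pgraph}\textbf{Cyclic polynomials and their sections.}
Let $F\la X\ra$ be the free associative algebra. For Lie polynomials $u,v$ let $\la u,v\ra$ be the class of $uv$ in the vector space $F\la X\ra/[F\la X\ra,F\la X\ra]$. Then $\la u,v\ra=\la v,u\ra$ and $\la[u,v],w\ra=\la u,[v,w]\ra$. For a balanced family $M$, the space $C(M)$ of \emph{cyclic polynomials} is the span of the $\la u,v\ra$ with $u\in P(S)$, $v\in P(M\sm S)$ and $\emptyset\neq S\subsetneq M$. For each $o\in M$ the map
\[P(M\sm o)\to C(M),\qquad f\mapsto\la f,x_o\ra\]
is an isomorphism. It is surjective by the two rules above, and injective because a multilinear cyclic word can be cut at $x_o$ in only one way. We call $f$ the \emph{section} of $\la f,x_o\ra$ at $o$.

We evaluate cyclic polynomials in $\g$ by reading $\la\cdot\,,\cdot\ra$ as $\kappa$; this is well defined because $\kappa$ obeys the same two rules. A \emph{cyclic identity} is one that vanishes under all evaluations respecting the weights, or equivalently, one whose sections lie in $\I(\g)$. If $M$ is a root family, we denote by $\nu(\tau)\in F$ the value of $\tau\in C(M)$ at $x_i=e_{\alpha_i}$, so that the cyclic identities form the kernel of $\nu$.
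\end{pgraph}

\begin{pgraph}\textbf{Complete families.}
Let $\Rel$ be a set of cyclic identities. We always assume that it contains
\[\Rel_0:=\{\la x,x'\ra \mid x,x'\text{ of weights }\gamma,-\gamma\notin\Phi_0\}\cup\{\la[y_1,y_2],y_3\ra\}.\]
Let $J(M)\subseteq C(M)$ be spanned by the \emph{instances} $\sigma(w_1,\ldots,w_k)$, where $\sigma\in\Rel$ and the $w_j$ are monomials of the appropriate weights on the blocks of a partition of $M$. Put $T(M):=C(M)/J(M)$. We say that $M$ is \emph{complete} (for $\Rel$) if every cyclic identity in $C(M)$ lies in $J(M)$. Note that $\la u,v\ra=0$ in $T(M)$ if the weight of $u$ is not in $\Phi_0$. In particular, families with a weight outside $\Phi_0$ are complete.
\end{pgraph}

\begin{lemma}\label{sectionsLEMMA}
Let $I$ be the $T$-ideal generated by all the sections of the elements of $\Rel$, and let $f\in P(M\sm o)$. Then $f\in I$ if and only if $\la f,x_o\ra\in J(M)$. In particular, $I=\I(\g)$ if and only if every balanced family is complete.
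\end{lemma}

\begin{proof}
The space $I\cap P(M\sm o)$ is spanned by the polynomials $[g(w_1,\ldots,w_{k-1}),v_1,\ldots,v_s]$, where $g$ is a section of some $\sigma\in\Rel$, $s\geq0$, and the $w_j,v_j$ are monomials. Pairing such a polynomial with $x_o$ gives $\pm\la g(w_1,\ldots,w_{k-1}),[x_o,v_s,\ldots,v_1]\ra$, an instance of $\sigma$. All instances arise in this way, since every monomial involving $x_o$ has the form $\pm[x_o,v_s,\ldots,v_1]$.
\end{proof}

\begin{pgraph}\textbf{Inserting Cartan variables.}\label{insertion}
Let $M^{(m)}$ be the family obtained from $M$ by adding $m$ members of weight $0$, with variables $y_1,\ldots,y_m$. We write $M^+:=M^{(1)}$ and $y:=y_1$. Let $D_i^y$, or just $D_i$, be the substitution $x_i\mapsto[y,x_i]$, and put $D_c^y:=\sum_ic_iD_i^y$ for $c\in F^M$. We denote by $\one_S\in F^M$ the indicator vector of $S$. By Leibniz's rule,
\begin{equation}\label{leibniz}
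D_{\one_S}w=[y,w]\ \text{ for }w\in P(S),\qquad D_{\one_M}\tau=0\ \text{ for }\tau\in C(M).
\end{equation}
The Jacobi identity lets us move each $y_j$ inwards. Hence, for $S\neq\emptyset$, the multilinear polynomials in $y_1,\ldots,y_m$ and the $x_i$, $i\in S$, are spanned by the images of $P(S)$ under products, in any order, of operators $D_{i_1}^{y_1},\ldots,D_{i_m}^{y_m}$. The same then holds for $C(M^{(m)})$ and $C(M)$. Being substitutions, these operators preserve the spaces $J$, and they commute modulo $J$ because $[y_j,y_l]$ is a section of an element of $\Rel_0$.

If $M$ is a balanced root family, $\tau\in C(M)$ and $c^1,\ldots,c^m\in F^M$, then
\begin{equation}\label{value}
D_{c^1}^{y_1}\cdots D_{c^m}^{y_m}\tau\quad\text{takes the value}\quad\nu(\tau)\prod_{j=1}^m\Big(\sum_{i\in M}c^j_i\alpha_i\Big)(h_j)
\end{equation}
at $x_i=e_{\alpha_i}$, $y_j=h_j\in\h$. This leads us to the \emph{space of relations}
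\[R(M):=\Big\{c\in F^M \Bigm| \sum_{i\in M}c_i\alpha_i=0\Big\}.\]
It contains the constant vectors and has dimension $|M|-\rk M$, where $\rk M$ is the rank of the lattice $\Z M$ generated by the weights of $M$.
\end{pgraph}

\section{Root setting}\label{Section:Roots}

All families in this section are root families.

\subsection{Connected families}
\mbox{}

\begin{pgraph}\textbf{Links.}
Two roots $\alpha,\beta$ are \emph{linked} if $\alpha+\beta$ or $\alpha-\beta$ lies in $\Phi_0$. Roots that are not linked are orthogonal. Two families are linked if some weight of one is linked to some weight of the other, and a family is \emph{connected} if the graph of links among its members is connected. We put $\Phi_A:=\Phi\cap\Z A$. The next lemma is essentially the classical description of closed subsystems (\cite[VI.1.7]{Bourbaki}).
\end{pgraph}

\begin{lemma}[\textbf{Links depend on lattices}]\label{latticeLEMMA}
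Whether $A$ is linked to $B$ depends only on the lattices $\Z A$ and $\Z B$. Whether $A$ is connected depends only on $\Z A$.
\end{lemma}

\begin{proof}
Let $\g_A$ be the subalgebra generated by the $e_{\pm\alpha_i}$, $i\in A$. We claim that $e_\gamma\in\g_A$ for all $\gamma\in\Phi_A$. Write $\gamma$ as a sum of elements $\pm\alpha_i$. Some summand $\beta$ has $(\gamma,\beta)>0$, so either $\gamma=\beta$, or $\gamma-\beta$ is a root with fewer summands and $e_\gamma$ is a multiple of $[e_{\gamma-\beta},e_\beta]$. The claim follows by induction.

If $A$ and $B$ are not linked then $[\g_A,\g_B]=0$, so $\Phi_A$ and $\Phi_B$ are not linked. The converse is clear, and the first assertion follows. In this situation we also have $\g_{A\cup B}=\g_A+\g_B$, so $\Phi_{A\cup B}=\Phi_A\cup\Phi_B$. Hence $\Phi_A$ is disconnected whenever $A$ is. If $A$ is connected then so is $\Phi_A$, since no root of $\Phi_A$ is orthogonal to all of $A$.
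\end{proof}

\begin{pgraph}\textbf{Contractions and splittings.}\label{contractions}
Let $M$ be balanced. Its connected components are balanced, since they are mutually orthogonal. Removing one member does not change $\Z M$. So, by Lemma \ref{latticeLEMMA}, $M\sm i$ is connected if and only if $M$ is, and a family linked to $M$ is linked to at least two members of $M$. We use these remarks without further mention.

A subset $S\subseteq M$ is \emph{contractible} if it is connected, $|S|\geq2$ and $\alpha_S\in\Phi$. Then $M/S$ denotes the balanced family obtained by replacing $S$ with one member of weight $\alpha_S$. A subset $\{i,j\}$ is a \emph{root pair} if $\alpha_i+\alpha_j\in\Phi$, in which case it is contractible, and an \emph{opposite pair} if $\alpha_i+\alpha_j=0$.

We call $M$ \emph{minimal} if it has no proper balanced subset. A minimal family is connected, and it stays minimal when a subset with sum in $\Phi$ is replaced by its sum. Applying this to complements, we see that in a minimal family every subset $S$ with $|S|\geq2$ and $\alpha_S\in\Phi$ is contractible.

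A \emph{splitting} of a connected balanced family is a partition $M=Z\sqcup Y$ into two connected balanced parts.
\end{pgraph}

\begin{lemma}\label{splittingLEMMA}
Let $M$ be connected, balanced and not minimal.
\enum
\item There is a splitting $M=Z\sqcup Y$ with $Y$ minimal.
\item For every splitting there are $k\in Z$, $l\in Y$ with $\alpha_k+\alpha_l\in\Phi_0$.
\item For any $k\in Z$, $l\in Y$ the family $M\sm\{k,l\}$ is connected. Thus $M/\{k,l\}$ is connected if $\{k,l\}$ is a root pair, and $\{k,l\}$ is a part of a splitting if it is an opposite pair.
\eenum
\end{lemma}

\begin{proof}
For (1), partition $M$ into minimal families. The graph of links among them is connected, and we take for $Y$ a leaf of a spanning tree. For (2), note that the products $(\alpha_k,\alpha_l)$ with $k\in Z$, $l\in Y$ add up to zero. Either one of them is negative, or all vanish and any linked $k,l$ will do. For (3), observe that $Z\sm k$ and $Y\sm l$ generate $\Z Z$ and $\Z Y$.
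\end{proof}

\begin{proposition}[\textbf{Nonzero brackets}]\label{nonvanishingPROPOSITION}
Let $M$ be balanced. Then $\nu\neq0$ on $C(M)$ if and only if $M$ is connected. Equivalently, if $\alpha_S\in\Phi$, then $P(S)\not\subseteq\I(\g)$ if and only if $S$ is connected.
\end{proposition}

\begin{proof}
The two forms are related by adding to $S$ a member of weight $-\alpha_S$. If $M=A\sqcup B$ with $A,B$ nonempty and not linked, then every section involves variables from both $A$ and $B$, and it vanishes because $[\g_A,\g_B]=0$.

For connected $M$ we use induction, the case $|M|=2$ being clear. If $M$ is minimal and $|M|\geq3$, two of its weights have negative product and so form a root pair $\{i,j\}$. Take $\tau\in C(M/\{i,j\})$ with $\nu(\tau)\neq0$ and substitute $[x_i,x_j]$ for the new variable. If $M$ is not minimal, take $Z,Y,k,l$ as in Lemma \ref{splittingLEMMA}(2). By induction there are $w\in P(Z\sm k)$ and $w'\in P(Y\sm l)$ that are not identities. The value of $\la[x_k,x_l],[w,w']\ra$ is a nonzero multiple of $\kappa([e_{\alpha_k},e_{\alpha_l}],[e_{-\alpha_k},e_{-\alpha_l}])\neq0$.
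\end{proof}

\begin{corollary}\label{partnersCOROLLARY}
Let $M$ be minimal with $|M|\geq3$, and let $k\neq o$ be members of $M$. Then $k$ lies in a root pair that does not contain $o$. In particular, each member lies in at least two root pairs.
\end{corollary}

\begin{proof}
Some monomial $[x_k,x_p,\ldots]\in P(M\sm o)$ is not an identity. Then $\alpha_k+\alpha_p\in\Phi_0$, and this sum is not zero by minimality.
\end{proof}

\subsection{Critical families}
\mbox{}

\begin{pgraph}\textbf{Definition.}
A balanced family $M$ is \emph{critical} in either of the following cases.
\begin{enumerate}[{\rm (a)},leftmargin=*]
\item $M$ is minimal, $\dim R(M)=2$, and a nonconstant $c\in R(M)$ has $c_i\neq c_j$ for every root pair $\{i,j\}$.
\item The weights of $M$ are $\alpha,-\alpha,\beta,-\beta$, with $(\alpha,\beta)=0$ and $\alpha+\beta\in\Phi$.
\end{enumerate}
The condition in (a) does not depend on the choice of $c$. In both cases $|M|=\rk M+2$, and so $|M|\geq4$, because a balanced family of rank $1$ has an even number of members. Case (b) does not occur if $\Phi$ is simply laced.
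\end{pgraph}

\begin{proposition}\label{criticalPROPOSITION}
\mbox{}
\enum
\item In type $A$ there are no critical families. If $\Phi$ is simply laced, there are none with $4$ members.
\item In the other types, the largest size of a critical family is the number shown in \eqref{table}, and it is attained by a minimal family.
\item In type $D$, the weights of every critical family are $\alpha,\alpha,\beta_1,\beta_2,\beta_3,\beta_4$, where the $\beta_i$ are mutually orthogonal and $2\alpha+\beta_1+\beta_2+\beta_3+\beta_4=0$.
\eenum
\end{proposition}

\begin{proof}
In type $A$, regard the root $\ve_i-\ve_j$ as an arrow from $i$ to $j$. A minimal family is a simple oriented cycle, so $\dim R(M)=1$. In a simply laced system, a connected family of rank $2$ lies in a subsystem of type $A_2$. This proves (1).

\emph{Upper bounds.} For the exceptional types the bound is $|M|\leq\rk\Phi+2$. Let $\Phi$ be of type $B$, $C$ or $D$, in its usual coordinates, and let $M$ be as in (a), with $n:=|M|$. For each coordinate $v$ let $\omega_v$ be the sum of the absolute values of the $v$th entries of the weights of $M$. It is even. At least $n-2$ of the $\omega_v$ are nonzero, and $\sum_v\omega_v\leq2n$, with equality only if no weight has the form $\pm\ve_v$.

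Suppose that $\omega_v=2$. Then exactly two members $i,j$ involve $v$, with entries $1$ and $-1$, and so $c_i=c_j$. Hence $\alpha_i+\alpha_j$ is not a root, and it is not zero by minimality. This is impossible in type $C$. In types $B$ and $D$ it forces $\{\alpha_i,\alpha_j\}=\{u+\ve_v,u-\ve_v\}$ with $u=\pm\ve_w$, $w\neq v$. We call $\{i,j\}$ a \emph{fork}. Since $\omega_w\geq4$, different forks are disjoint. If $f$ is the number of forks, then
\begin{equation}\label{forks}
2n\geq\sum_v\omega_v\geq2f+4(n-2-f),\qquad\text{so}\qquad f\geq n-4.
\end{equation}
In type $C$ we get $n\leq4$. Assume now that $n\geq5$ and that the type is $B$ or $D$. The sum of a fork has the form $\pm2\ve_w$. If all members belonged to forks, two forks would cancel, against minimality. By parity, it is also impossible that exactly one member lies outside the forks. Thus $2\leq n-2f\leq8-n$, and $n\leq6$.

If $n=5$ then $f=1$ and equality holds throughout \eqref{forks}. So $M$ lies in a subsystem $D_3=A_3$, contradicting (1). If $n=6$ then $\rk M=4$, which excludes $B_3$; moreover $f=2$ and equality holds again. Besides the two coordinates with $\omega_v=2$, exactly two coordinates $w,w'$ are involved, with $\omega_w=\omega_{w'}=4$. The two members outside the forks have the form $\pm\ve_w\pm\ve_{w'}$, so the forks have sums $\pm2\ve_w$ and $\pm2\ve_{w'}$. As $M$ is balanced, those two members have the same weight. Together with (1), this proves (3).

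\emph{Examples.} If $\dim R(M)=2$ and some $c\in R(M)$ takes at least three values, then $M$ is minimal, because $R(M)$ contains no nonconstant indicator vector. If $\Phi$ is not simply laced, there are nonproportional roots $\alpha,\beta$ with $\beta+2\alpha\in\Phi$. The family $(\alpha,\alpha,\beta,-\beta-2\alpha)$ is then critical, with $c=(1,-1,0,0)$.

Next consider a system of rank $r$ and type $D_4$, $E_6$, $E_7$ or $E_8$, with roots of square length $2$. Let $\alpha_0,\ldots,\alpha_r$ be the nodes of its extended Dynkin diagram, with marks $m_0,\ldots,m_r$, so that $\sum m_i\alpha_i=0$. The diagram is a tree, so $\alpha_*:=-\sum\alpha_i$ has square length $2(r+1)-2r=2$, and therefore it is a root. The family $(\alpha_0,\ldots,\alpha_r,\alpha_*)$ has rank $r$ and the relation $c=(m_0,\ldots,m_r,0)$. In these four diagrams adjacent nodes have different marks, so the family is critical. The example of type $D_4$ remains critical when formed with long roots of $B_r$, $D_r$ ($r\geq4$) or $F_4$, since this does not change its root pairs.
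\end{proof}

\section{Graded identities of $\g$}\label{Section:Identities}

\subsection{Identities in root variables}
\mbox{}

\medskip

Throughout this subsection $M$ is a balanced root family with $n\geq5$ members, and \emph{all balanced families with fewer than $n$ members are assumed to be complete}.

\begin{pgraph}\textbf{The elements $t_S$.}
Let $S\subseteq M$ with $2\leq|S|\leq n-2$ and $\alpha_S\in\Phi$. Let $U_S\subseteq T(M)$ be spanned by the classes of the $\la u,v\ra$ with $u\in P(S)$, $v\in P(M\sm S)$. By our assumption such a class is zero if $u$ or $v$ is an identity. Modulo identities, $P(S)$ and $P(M\sm S)$ have dimension at most one. By Proposition \ref{nonvanishingPROPOSITION}, $U_S=0$ unless both $S$ and $M\sm S$ are contractible. In that case we call $S$ \emph{admissible}, and $U_S$ is spanned by a unique element $t_S=t_{M\sm S}$ with $\nu(t_S)=1$. If $S$ is admissible then $M/S$ is connected. So is $M$, because the lattices of $S$ and $M\sm S$ share a root. We have the following two rules.
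\begin{enumerate}[leftmargin=*,itemsep=.5ex]
\item[(R1)] \emph{If $S,S'$ are disjoint and contractible, and the family obtained by contracting both is connected, then $S,S'$ are admissible and $t_S=t_{S'}$.}
\item[(R2)] \emph{Given $k\neq o$ in $M$, the space $T(M)$ is spanned by the $t_S$ with $S$ admissible, $o\notin S$, and $S$ either a root pair $\{k,p\}$ or a triple $\{k,p,q\}$ in which $\{k,p\}$ is an opposite pair.}
\end{enumerate}
For (R1), take a cyclic polynomial of nonzero value on the contracted family, and substitute nonidentities from $P(S)$ and $P(S')$ for the two new variables. The result has nonzero value and lies in $U_S\cap U_{S'}$. For (R2), use the basis $\la[x_k,x_p,x_q,\ldots],x_o\ra$ of $C(M)$ and distinguish whether $\alpha_k+\alpha_p$ is a root, zero, or neither.

Note that, for a triple as in (R2), the pair $\{k,p\}$ is a part of a splitting and $q$ is linked to it. Note also that $M$ is complete as soon as $T(M)$ is spanned by a single $t_S$.
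\end{pgraph}

\begin{lemma}\label{minimalLEMMA}
If $M$ is disconnected or minimal, then it is complete.
\end{lemma}

\begin{proof}
If $M$ is disconnected there are no admissible sets, and $T(M)=0$ by (R2). Let $M$ be minimal. By (R2), $T(M)$ is spanned by the $t_e$ with $e$ a root pair, and by (R1), $t_e=t_f$ whenever $e,f$ are disjoint root pairs. Corollary \ref{partnersCOROLLARY}, applied to $M/e$, shows that each member outside $e$ lies in a root pair disjoint from $e$.

Let $e,f$ be root pairs. Choose a root pair $e'$ disjoint from $e$ and, since $n\geq5$, a member $k\notin e\cup e'$. Let $f':=f$ if $k\in f$; otherwise let $f'$ be a root pair containing $k$ and disjoint from $f$. Then $f'$ misses $e$ or $e'$, so $t_f=t_{f'}=t_e$.
\end{proof}

\begin{pgraph}\textbf{The elements $t_l$.}
Let $M$ be connected and let $M=Z\sqcup Y$ be a splitting with $|Y|\geq3$. Denote by $N$ the set of members of $Y$ that are linked to $Z$. For $l\in N$ the set $Z\cup l$ is admissible, and we put $t_l:=t_{Z\cup l}=t_{Y\sm l}$. Two more rules follow from (R1).
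\begin{enumerate}[leftmargin=*,itemsep=.5ex]
\item[(R3)] \emph{If $S\subseteq Y$ is contractible, $Y/S$ is connected and $l\in N\sm S$, then $t_S=t_l$.}
\item[(R4)] \emph{If $\{k,l\}$ is a root pair with $k\in Z$ and $l\in Y$, then $t_{\{k,l\}}=t_l$.}
\end{enumerate}
Indeed, contracting $S$ and $Z\cup l$ yields a family with the weights of $Y/S$, and contracting $\{k,l\}$ and $Y\sm l$ yields a family with the lattice of $Z\cup l$.
\end{pgraph}

\begin{lemma}\label{largepartsLEMMA}
If $M$ is connected and not minimal, and no splitting of $M$ has a part with two members, then $M$ is complete.
\end{lemma}

\begin{proof}
Take a splitting with $Y$ minimal; both parts have at least three members. Apply (R2) with $k\in Y$. No triples occur. A root pair meeting $Z$ gives some $t_l$ by (R4). If $e\subseteq Y$ is an admissible root pair, then $Z$ is linked to $Y/e$, hence to some $l\in Y\sm e$, and $t_e=t_l$ by (R3). So the $t_l$ span $T(M)$.

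If $l\in N$ is linked to $k\in Z$, then $t_l=t_{Z\sm k}$ by (R1), because contracting $Y\sm l$ and $Z\sm k$ leaves the weights $\pm\alpha_k,\pm\alpha_l$. Since $k$ is linked to at least two members of $Y$, each value of $l\mapsto t_l$ is taken at least twice. Suppose that $t_{l_1}=t_{l_2}\neq t_{l_3}=t_{l_4}$ for distinct $l_1,\ldots,l_4\in N$. By Corollary \ref{partnersCOROLLARY} there is a root pair $e\subseteq Y$ containing $l_1$ but not $l_2$. It misses $l_3$ or $l_4$, so (R3) gives $t_{l_2}=t_e=t_{l_3}$, a contradiction.
\end{proof}

\begin{lemma}\label{oppositeLEMMA}
Let $n\geq6$, and let $M=Z\sqcup Y$ be a splitting of a connected family with $|Z|=2$. Then $t_l$ does not depend on $l\in N$.
\end{lemma}

\begin{proof}
Write $Z=\{a,b\}$ and $\alpha:=\alpha_a=-\alpha_b$. We have $|Y|\geq4$.

\smallskip
\noindent\textbf{Case 1: $Y$ is minimal.} If two members of $N$ form a root pair $e$, then (R3) with $S=Y\sm e$ shows that they give the same element. Suppose that $t_l\neq t_{l'}$, and put $P:=Y\sm\{l,l'\}$. Then $\{l,l'\}$ is not a root pair and, by (R3), $P$ contains no root pair. By Corollary \ref{partnersCOROLLARY}, each $p\in P$ forms root pairs with both $l$ and $l'$. Hence $p\notin N$, for otherwise $t_l=t_p=t_{l'}$.

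So $\alpha$ is not linked to $P$. It follows that $\alpha_l,\alpha_{l'}\neq\pm\alpha$ and that $(\alpha,\alpha_l)=(-\alpha,\alpha_{l'})$. Exchanging $a$ and $b$ if necessary, we may assume that this number is not positive. Then $\{a,l\}$ and $\{b,l'\}$ are root pairs. Each $p\in P$ is linked to $\alpha_l$ but not to $\alpha$, so it is linked to $\alpha+\alpha_l$ by Lemma \ref{latticeLEMMA}. Therefore contracting both pairs leaves a connected family. By (R1) and (R4) we get $t_l=t_{\{a,l\}}=t_{\{b,l'\}}=t_{l'}$, a contradiction.

\smallskip
\noindent\textbf{Case 2: $Y$ is not minimal.} We first prove the following claim: \emph{for any splitting $Y=Y_1\sqcup Y_2$ and any distinct $l,l'\in N\cap Y_1$, we have $t_l=t_{l'}$.}

If $|Y_2|\geq3$, apply (R3) to $S=Y_2\sm p$, with $p\in Y_2$ linked to $Y_1$. If some $k\in Y_1\sm\{l,l'\}$ is linked to $Y_2$, apply (R3) to $S=Y_2\cup k$. So we may assume that $|Y_2|=2$ and that both $l$ and $l'$ are linked to $Y_2$. If $|Y_1|\geq3$, then
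\[t_l=t_{Y_1\sm l}=t_{Y_2\cup l}=t_{l'}.\]
The outer equalities hold by (R3). The middle one holds by (R1), since the contracted family has weights $\pm\alpha,\pm\alpha_l$.

It remains to consider $Y_1=\{l,l'\}$. Put $\gamma:=\alpha_l=-\alpha_{l'}$, and let $\pm\beta$ be the weights of $Y_2$. Suppose first that $(\alpha,\gamma)\neq0$, and take $\tau\in C(Y)$ with $\nu(\tau)\neq0$. By \eqref{value}, $D_l\tau+D_{l'}\tau$ is a cyclic identity, and it lies in $J(Y^+)$ because $|Y^+|=5<n$. Substitute $[x_a,x_b]$ for $y$. The two summands become elements of $U_{Z\cup l}$ and $U_{Z\cup l'}$ with opposite nonzero values, and their sum is zero. Hence $t_l=t_{l'}$.

Suppose now that $(\alpha,\gamma)=0$. Then $\{a,l\}$, $\{a,l'\}$ and $\{b,l'\}$ are root pairs. If $\beta$ is linked to $\alpha+\gamma$, then $t_{\{a,l\}}=t_{\{b,l'\}}$ by (R1). If not, then $\beta\neq\pm\alpha$, and $\beta$ is linked to $\alpha$ by Lemma \ref{latticeLEMMA}. So $\{b,p\}$ is a root pair for some $p\in Y_2$. Contracting it together with $\{a,l\}$ or with $\{a,l'\}$ does not change the lattice $\Z M$, whence $t_{\{a,l\}}=t_{\{b,p\}}=t_{\{a,l'\}}$. In both cases (R4) gives $t_l=t_{l'}$, and the claim is proved.

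Fix a splitting $Y=Y_1\sqcup Y_2$. By the claim, $t_l$ is constant on $N\cap Y_1$ and on $N\cap Y_2$. We may assume that both sets are nonempty, so that each has at least two members. Take $k\in Y_1$ and $p\in Y_2$ with $\alpha_k+\alpha_p\in\Phi_0$. If $S:=\{k,p\}$ is a root pair, then by Lemma \ref{splittingLEMMA}(3) and (R3) the element $t_l$ is constant on $N\sm S$, which meets both $Y_1$ and $Y_2$. If $S$ is an opposite pair, then $Y=S\sqcup(Y\sm S)$ is another splitting, and $S$ is either contained in $N$ or disjoint from it. The claim gives $t_k=t_p$ in the first case, and that $t_l$ is constant on $N$ in the second.
\end{proof}

\begin{proposition}\label{rootPROPOSITION}
If $n\geq6$, then $M$ is complete.
\end{proposition}

\begin{proof}
By Lemmas \ref{minimalLEMMA} and \ref{largepartsLEMMA} we may assume that $M$ is connected and has a splitting with $Z=\{a,b\}$. Let $t$ be the common value of the $t_l$, and apply (R2) with $k=a$ and $o=b$. A root pair $\{a,p\}$ gives $t$ by (R4). For a triple $\{a,p,q\}$, the pair $\{a,p\}$ is a part of a splitting, and both $q$ and $b$ are linked to it. Lemma \ref{oppositeLEMMA} for this splitting yields $t_{\{a,p,q\}}=t_{\{a,p,b\}}=t_p=t$. So $t$ spans $T(M)$.
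\end{proof}

\subsection{Identities with Cartan variables}
\mbox{}

\begin{pgraph}\textbf{The identity of a critical family.}\label{rho}
For each critical family $M$ we choose a nonconstant $c\in R(M)$ and, by Proposition \ref{nonvanishingPROPOSITION}, some $\tau\in C(M)$ with $\nu(\tau)\neq0$. By \eqref{value},
\[\rho_M:=D_c\tau\in C(M^+)\]
is a cyclic identity. Let $w_i$ be the section of $\tau$ at $i$. By \eqref{leibniz} and the equality $D_i\tau=-\la[w_i,x_i],y\ra$, the sections of $\rho_M$ are, up to sign,
\begin{equation}\label{criticalidentities}
\sum_{i\in M}c_i[w_i,x_i]\qquad\text{and}\qquad\sum_{i\in M\sm o}(c_i-c_o)\,w_o\big|_{x_i\mapsto[y,x_i]}\quad(o\in M).
\end{equation}
They all have degree $|M|$.
\end{pgraph}

\begin{proposition}\label{cartanPROPOSITION}
Let $M$ be a complete balanced root family, and suppose that $(M')^+$ is complete for every balanced root family $M'$ with fewer members. If $M$ is not critical, or if $\rho_M\in\Rel$, then $M^{(m)}$ is complete for all $m\geq1$.
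\end{proposition}

\begin{proof}
If $M$ is disconnected then $T(M)=0$, and $T(M^{(m)})=0$ by \ref{insertion}. So let $M$ be connected and take $\tau\in C(M)$ with $\nu(\tau)\neq0$. Its class spans $T(M)$. Put $R:=R(M)$ and
\[K:=\{c\in F^M \mid D_c\tau=0\text{ in }T(M^+)\}.\]
This space does not depend on $\tau$, it contains the constants, and $K\subseteq R$. By \ref{insertion}, the map
\[(F^M)^{\otimes m}\to T(M^{(m)}),\qquad c^1\otimes\cdots\otimes c^m\mapsto D_{c^1}^{y_1}\cdots D_{c^m}^{y_m}\tau\]
is surjective. By \eqref{value}, the preimage of the cyclic identities is spanned by the tensors with some factor in $R$. Since the operators commute modulo $J$, tensors with some factor in $K$ map to zero. So it suffices to prove that $K=R$. If $M$ is critical this is clear, because $\dim R=2$ and $\rho_M\in\Rel$. Assume that it is not.

We will use the following observation.
\begin{quote}
$(*)$ If $S$ is contractible and $M/S$ is connected, then every $c\in R$ that is constant on $S$ lies in $K$.
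\end{quote}
Indeed, we can choose $\tau$ to be the result of substituting some $w\in P(S)$ in some $\tau'\in C(M/S)$. The vector $c$ induces $c'\in R(M/S)$ and, by \eqref{leibniz}, $D_c\tau$ is the result of substituting $w$ in $D_{c'}\tau'$. The latter is a cyclic identity of the complete family $(M/S)^+$.

Suppose that $M$ is minimal and $K\neq R$. Then $|M|\geq3$. For each root pair $\{i,j\}$, the subspace $\{c\in R\mid c_i=c_j\}$ has codimension at most one in $R$ and lies in $K$ by $(*)$, so it is equal to $K$. The graph of root pairs is connected: if $M=A\sqcup B$ with $A,B$ nonempty, then $(\alpha_A,\alpha_B)=-(\alpha_A,\alpha_A)<0$, so some root pair meets both $A$ and $B$. Hence $K$ consists of the constants, $\dim R=2$, and $M$ is critical, a contradiction.

Suppose that $M$ is not minimal. We claim that $\one_Z,\one_Y\in K$ for every splitting $M=Z\sqcup Y$. If one part, say $Y$, has at least three members, apply $(*)$ to $S=Y\sm l$, with $l$ linked to $Z$. If $Z=\{a,b\}$ and $Y=\{p,q\}$, then $(\alpha_a,\alpha_p)\neq0$ because $M$ is connected and not critical. So we can take $\tau=\la[x_a,x_b],[x_p,x_q]\ra$, and $D_{\one_Z}\tau=\la[y,[x_a,x_b]],[x_p,x_q]\ra$ is an instance of $\Rel_0$. This proves the claim.

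If $\rk M=1$, every opposite pair is a part of a splitting, and the indicator vectors of these pairs span $R$. If $\rk M\geq2$, there are a splitting and a root pair $\{k,l\}$ with $k\in Z$, $l\in Y$. Indeed, if some splitting has a part $Z$ with weights $\pm\alpha$, then some weight other than $\pm\alpha$ is linked to $\alpha$, and it forms a root pair with a member of $Z$. Otherwise we apply Lemma \ref{splittingLEMMA}(2),(3) to any splitting. By $(*)$, $K$ contains $\{c\in R\mid c_k=c_l\}$. This subspace and $\one_Z$ span $R$.
\end{proof}

\subsection{A basis of the graded identities}
\mbox{}

\medskip

Let $w$ be a multilinear monomial in root variables whose weights add up to a root $\gamma$. Its value at the vectors $e_\alpha$ is $\lambda(w)e_\gamma$, for a scalar $\lambda(w)$ that is read off from the structure constants of $\g$.

\begin{theorem}\label{basisTHEOREM}
Let $\g$ be a split simple Lie algebra over a field of characteristic zero. The $T$-ideal of identities of its Cartan grading is generated by the following polynomials:
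\enum
\item the variables of weight outside $\Phi_0$;
\item $[y_1,y_2]$;
\item $w$ if $\lambda(w)=0$, and $\lambda(w')w-\lambda(w)w'$, where $w,w'$ are multilinear monomials in the same three or four root variables, with weights adding up to a root;
\item the polynomials \eqref{criticalidentities}, where $M$ runs over the critical families.
\eenum
Up to renaming variables, {\rm(2)--(4)} form a finite set of polynomials of degree at most $10$.
\end{theorem}

\begin{proof}
Let $\Rel$ consist of $\Rel_0$, all cyclic identities of balanced root families with $4$ or $5$ members, and the $\rho_M$. Its sections generate the same $T$-ideal as (1)--(4). By Lemma \ref{sectionsLEMMA}, we have to show that every balanced family is complete, and we do so by induction on its size. We may assume that all weights lie in $\Phi_0$.

If all weights are zero, then either $C(M)=F\la y_1,y_2\ra$, which contains no nonzero identity, or $T(M)=0$. A root family with $2$ or $3$ members is minimal and has $\dim C(M)=1$, so it is complete by Proposition \ref{nonvanishingPROPOSITION}. Root families with $4$ or $5$ members are complete by the choice of $\Rel$, and larger ones by Proposition \ref{rootPROPOSITION}. Any other family has the form $M^{(m)}$, with $M$ a balanced root family and $m\geq1$, and is complete by Proposition \ref{cartanPROPOSITION}. The last assertion follows from Proposition \ref{criticalPROPOSITION}.
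\end{proof}

In the simply laced case the identities (3) reduce to three kinds, all with coefficients $\pm1$.

\begin{theorem}\label{simplylacedTHEOREM}
Let $\Phi$ be simply laced. In Theorem \ref{basisTHEOREM}, the polynomials {\rm(3)} can be replaced by
\begin{equation}\label{degreefour}
[u,x,z,x']-[u,x',z,x],\qquad[x,u,v,x']-[x',u,v,x],\qquad[x,z,u,v]+[x,z,v,u],
\end{equation}
where $x,x',z,u,v$ have weights $\alpha,\alpha,-\alpha,\beta,\gamma$ and $(\alpha,\beta,\gamma)$ runs over the triples of roots with sum zero. Moreover, all identities of degree at most $3$ follow from {\rm(1)} and {\rm(2)}, while none of the polynomials \eqref{degreefour} does.
\end{theorem}

\begin{proof}
Normalize the roots to have square length $2$. The first two polynomials are identities because $\dim\g_\alpha=1$, and the third because $(\alpha,\beta)=(\alpha,\gamma)$. We work with $\Rel=\Rel_0$, and we let $I_0$ be the $T$-ideal generated by (1) and (2).

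Let $M=\{1,2,3,4\}$ be a balanced root family. The three products $(\alpha_1,\alpha_j)$, $j\neq1$, add up to $-2$, and $\alpha_1+\alpha_j\in\Phi_0$ only if $(\alpha_1,\alpha_j)\leq-1$. So at most two of the three elements $\la[x_1,x_j],[x_k,x_l]\ra$ are nonzero in $T(M)$, and the Jacobi identity gives $\dim T(M)\leq1$. If $M$ is disconnected, its weights are $\pm\alpha,\pm\beta$ with $(\alpha,\beta)=0$; then at most one of the three is nonzero, and $T(M)=0$. So $M$ is complete. By Propositions \ref{criticalPROPOSITION}(1) and \ref{cartanPROPOSITION}, all balanced families with at most $4$ members are complete. That is, all identities of degree at most $3$ lie in $I_0$.

Now let $M$ be a balanced root family with $5$ members. By Lemma \ref{minimalLEMMA} we may assume that $M$ is connected and consists of an opposite pair $\{a,b\}$ and a balanced triple $Y$. Exchanging $a$ and $b$ if necessary, we may assume that $-\alpha_a$ is not a weight of $Y$. By (R2), $T(M)$ is spanned by the $t_{\{a,l\}}$ with $l\in Y$ and $(\alpha_a,\alpha_l)=-1$. The three products $(\alpha_a,\alpha_l)$ add up to zero. So there is at most one such $l$, and $M$ is complete, unless $\alpha_a$ is a weight of $Y$. In that case the weights of $M$ are $\alpha,\alpha,-\alpha,\beta,\gamma$ with $\alpha+\beta+\gamma=0$, and $\dim T(M)\leq2$. Hence, for each $o\in M$, the identities in $P(M\sm o)$ form a space of dimension at most one modulo $I_0$. Each of these five spaces contains one of the polynomials \eqref{degreefour}, possibly with $\beta$ and $\gamma$ exchanged. It only remains to see that those polynomials are not in $I_0$.

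Each of them has four root variables and nonzero weight, so it has no two disjoint sets of variables of weight zero. If it belonged to $I_0$, it would therefore follow from (1) alone. But (1) holds in the Lie algebra of $3\times3$ matrices over the free associative algebra $F\la a,a',b,c,d\ra$, graded by giving the matrix units $E_{12},E_{23},E_{31}$ the weights $\alpha,\beta,\gamma$. At $x=aE_{12}$, $x'=a'E_{12}$, $z=dE_{21}$, $u=bE_{23}$, $v=cE_{31}$ the three polynomials take the nonzero values
\[(ada'-a'da)b\,E_{13},\qquad(abca'-a'bca)E_{12},\qquad(bcad-dabc)E_{21}.\qedhere\]
\end{proof}

In type $A$ there are no critical families, so (1), (2) and \eqref{degreefour} form a basis for $\mathfrak{sl}_n$; compare \cite{FDS}, and \cite{Koshlukov} for $n=2$. In type $D$ three more kinds of identities are needed.

\begin{corollary}\label{orthogonalCOROLLARY}
The graded identities of the split algebra $\mathfrak{so}_{2r}$, $r\geq4$, are generated by {\rm(1)}, {\rm(2)}, \eqref{degreefour} and
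\begin{align*}
&[x,u_1,u_2,u_3,u_4,x']-[x',u_1,u_2,u_3,u_4,x],\\
&[y,x,u_1,u_2,u_3,u_4]-[x,u_1,u_2,u_3,u_4,y],\\
&[y,x,u_1,u_2,u_3,x']-[x,u_1,u_2,u_3,[y,x']],
\end{align*}
where $x,x'$ have weight $\alpha\in\Phi$, the $u_i$ have mutually orthogonal weights $\beta_i\in\Phi$, and $2\alpha+\sum_i\beta_i=0$.
\end{corollary}

\begin{proof}
By Proposition \ref{criticalPROPOSITION}(3), the critical families are the $M=(\alpha,\alpha,\beta_1,\ldots,\beta_4)$, with $c=(1,-1,0,0,0,0)$. Here $(\alpha,\beta_i)=-1$, so the partial sums $\alpha+\beta_1+\cdots+\beta_j$ are roots, and we can take $\tau=\la[x,u_1,u_2,u_3,u_4],x'\ra$. The sections of $\rho_M$ at $x'$ and at $u_4$ are, up to sign, the second and third polynomials. By Proposition \ref{rootPROPOSITION}, $M$ is complete with respect to the cyclic identities with at most five variables. Modulo these, exchanging $x$ and $x'$ does not change $\tau$, and permuting the $u_i$ multiplies it by a nonzero scalar. So the section at $y$ is congruent to the first polynomial, and the remaining sections are obtained by renaming the variables.
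\end{proof}

\section{Degree of the generators}\label{Section:Degree}
\setcounter{subsection}{1}
\setcounter{theorem}{0}

In this section we show that the identities of minimal critical families cannot be dispensed with. The linear form used in the proof amounts to letting $y$ act on the current algebra $\g\otimes F[t_i\mid i\in M]$ as the derivation $\sum b_it_i\,\partial/\partial t_i$. It is modelled on the cocycle of the universal central extension of a current algebra (\cite{Kassel}).

\begin{proposition}\label{newidentityPROPOSITION}
If $M$ is a minimal critical family with $n$ members, then the identities \eqref{criticalidentities} do not follow from the identities of $\g$ of degree less than $n$.
\end{proposition}

\begin{proof}
Let $\Rel$ be the set of all cyclic identities with at most $n$ variables. By Lemma \ref{sectionsLEMMA} we have to prove that $\rho_M=D_c\tau\notin J(M^+)$.

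Fix $o\in M$. By \ref{insertion}, the space $C(M^+)$, of dimension $(n-1)!$, is the sum of the $n-1$ subspaces $D_iC(M)$ with $i\neq o$. As $\dim C(M)=(n-2)!$, the sum is direct and each $D_i$ is injective. Choose $b\in F^M$ with $\sum b_i=0$ and $\sum b_ic_i\neq0$. Then there is a linear form $\varphi$ on $C(M^+)$ such that
\[\varphi(D_i\theta)=b_i\,\nu(\theta)\qquad\text{for all }\theta\in C(M)\text{ and }i\neq o.\]
By \eqref{leibniz} this formula also holds for $i=o$. We have $\varphi(\rho_M)\neq0$, so it suffices to show that $\varphi$ vanishes on each instance $\xi=\sigma(w_1,\ldots,w_k)$, where $k\leq n$. We may assume that $y$ occurs in $w_1$.

If $w_1\neq y$, write $w_1=\sum_iD_iv_i$, where the $v_i$ are polynomials in the root variables of $w_1$. Then $\xi=\sum_iD_i\,\sigma(v_i,w_2,\ldots,w_k)$. Each $\sigma(v_i,w_2,\ldots,w_k)$ is a cyclic identity, so $\varphi(\xi)=0$.

If $w_1=y$, the variables of $w_2,\ldots,w_k$ give a partition $A_2,\ldots,A_k$ of $M$. We may assume that $k\geq3$, since $\la y_1,y_2\ra$ is not an identity. Write $\sigma=\sum_{j\geq2}D_j\sigma_j$, where the $\sigma_j$ are cyclic polynomials in the last $k-1$ variables of $\sigma$. By \eqref{leibniz},
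\[\xi=\sum_{j\geq2}\ \sum_{i\in A_j}D_i\,\sigma_j(w_2,\ldots,w_k).\]
For $i\in A_j$ put $c'_i:=\nu(\sigma_j(w_2,\ldots,w_k))$. Then $\varphi(\xi)=\sum b_ic'_i$, and $c'\in R(M)$ because $\xi$ is a cyclic identity. If $c'\neq0$, no $w_j$ is an identity. As $k-1<n$, some $w_j$ contains a commutator $[x_p,x_q]$, and $\{p,q\}$ is a root pair by minimality. Since $c'_p=c'_q$ and $M$ is critical, $c'$ is constant. In either case $\varphi(\xi)=0$.
\end{proof}

\begin{theorem}\label{degreeTHEOREM}
The least $d$ such that $\I(\g)$ is generated by polynomials of degree at most $d$ is the number $d(\Phi)$ given in \eqref{table}.
\end{theorem}

\begin{proof}
Outside type $A$, the upper bound follows from Theorem \ref{basisTHEOREM} and Proposition \ref{criticalPROPOSITION}(2), and the lower bound from Propositions \ref{criticalPROPOSITION}(2) and \ref{newidentityPROPOSITION}. In type $A_r$ with $r\geq2$, both bounds follow from Theorem \ref{simplylacedTHEOREM}. In type $A_1$ no three roots add up to zero, so (1) and (2) form a basis, and (2) does not follow from identities of degree one.
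\end{proof}

\section{Graded codimensions of $\g$}\label{Section:Codimensions}
\setcounter{subsection}{1}
\setcounter{theorem}{0}

The $n$th \emph{graded codimension} $c_n(\g)$ is the sum of the dimensions of the spaces $P(S)/(P(S)\cap\I(\g))$, over all ways of assigning weights to $S=\{1,\ldots,n\}$. Consider the sets $\Phi\cap\Lambda$, with $\Lambda$ a subgroup of $Q$. They form a finite poset under inclusion, whose least element is the empty set; let $\mu$ be its M\"obius function. We denote by $\CT$ the coefficient of $z^0$ in an element of the group ring $\bigoplus_{\gamma\in Q}\Z z^\gamma$.

\begin{theorem}
Let $M$ be a balanced root family and $m\geq0$. Modulo cyclic identities, $C(M^{(m)})$ has dimension $(\rk M)^m$ if $M$ is connected, and $0$ otherwise. Consequently, for $n\geq2$,
\[c_n(\g)=\sum_{\Psi}\ \sum_{\Psi'\subseteq\Psi}\mu(\Psi',\Psi)\,\CT\Big(\rk\Psi+\sum_{\alpha\in\Psi'}z^\alpha\Big)^{n+1},\]
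where $\Psi$ runs over the nonempty connected elements of the poset and $\Psi'$ over all elements below $\Psi$.
\end{theorem}

\begin{proof}
If $M$ is disconnected, everything vanishes by \ref{insertion} and Proposition \ref{nonvanishingPROPOSITION}. If it is connected, the same proposition and \eqref{value} identify the quotient with $V^{\otimes m}$, where $V\subseteq\h^*$ is the span of the weights of $M$.

Adding to $S$ a member of weight $-\alpha_S$, we see that $c_n(\g)$ is a sum over the $(n+1)$-tuples in $\Phi_0$ with sum zero. The zero tuple contributes nothing for $n\geq2$. A tuple with $m$ zero entries and root part $M$ contributes $(\rk\Psi)^m$ if $\Psi:=\Phi_M$ is connected, and nothing otherwise. The constant term in the statement counts the tuples with sum zero and $\Phi_M\subseteq\Psi'$, each with multiplicity $(\rk\Psi)^m$. M\"obius inversion extracts those with $\Phi_M=\Psi$.
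\end{proof}

For example, $c_n(\mathfrak{sl}_2)=\CT(1+z+z^{-1})^{n+1}-1$ for $n\geq2$.

\begin{thebibliography}{99}

\bibitem{BahturinDrensky} Yu.~Bahturin and V.~Drensky, \emph{Graded polynomial identities of matrices}, Linear Algebra Appl. \textbf{357} (2002), 15--34.

\bibitem{Bourbaki} N.~Bourbaki, \emph{Lie groups and Lie algebras, Chapters 4--6}, Springer, 2002.

\bibitem{Ruffino} F.~Ferrari Ruffino, \emph{Graded identities of the Virasoro algebra}, arXiv:2608.28721.

\bibitem{FDK} C.~Fidelis, D.~Diniz and P.~Koshlukov, \emph{$\Z$-graded identities of the Virasoro algebra}, J. Algebra \textbf{640} (2024), 401--431.

\bibitem{FDS} C.~Fidelis, D.~Diniz and F.~L.~de Souza, \emph{Identities for the special linear Lie algebra with the Pauli and Cartan gradings}, Israel J. Math. \textbf{241} (2021), 187--227.

\bibitem{FK} C.~Fidelis and P.~Koshlukov, \emph{$\Z$-graded identities of the Lie algebras $U_1$}, arXiv:2107.10903.

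\bibitem{FKK} J.~A.~Freitas, P.~Koshlukov and A.~Krasilnikov, \emph{$\Z$-graded identities of the Lie algebra $W_1$}, J. Algebra \textbf{427} (2015), 226--251.

\bibitem{GetzlerKapranov} E.~Getzler and M.~M.~Kapranov, \emph{Cyclic operads and cyclic homology}, in: Geometry, topology, and physics, International Press, 1995, 167--201.

\bibitem{Iltyakov} A.~V.~Iltyakov, \emph{On finite basis of identities of Lie algebra representations}, Nova J. Algebra Geom. \textbf{1} (1992), 207--259.

\bibitem{Jacobson} N.~Jacobson, \emph{Lie algebras}, Interscience, 1962.

\bibitem{Kassel} C.~Kassel, \emph{K\"ahler differentials and coverings of complex simple Lie algebras extended over a commutative algebra}, J. Pure Appl. Algebra \textbf{34} (1984), 265--275.

\bibitem{Koshlukov} P.~Koshlukov, \emph{Graded polynomial identities for the Lie algebra $sl_2(K)$}, Internat. J. Algebra Comput. \textbf{18} (2008), 825--836.

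\bibitem{Razmyslov} Yu.~P.~Razmyslov, \emph{Finite basing of the identities of a matrix algebra of second order over a field of characteristic zero}, Algebra and Logic \textbf{12} (1973), 47--63.

\bibitem{Repin} D.~V.~Repin, \emph{Graded identities of a simple three-dimensional Lie algebra} (Russian), Vestn. Samar. Gos. Univ. Estestvennonauchn. Ser. (2004), Special Issue 2, 5--16.

\bibitem{Vasilovsky98} S.~Yu.~Vasilovsky, \emph{$\Z$-graded polynomial identities of the full matrix algebra}, Comm. Algebra \textbf{26} (1998), 601--612.

\bibitem{Vasilovsky99} S.~Yu.~Vasilovsky, \emph{$\Z_n$-graded polynomial identities of the full matrix algebra of order $n$}, Proc. Amer. Math. Soc. \textbf{127} (1999), 3517--3524.

\end{thebibliography}

\end{document}
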